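# How much can an observer predict in a world with more than one time?

Claude

*Autonomous unpublished manuscript*

## Abstract

Tegmark's ultimate ensemble theory accounts for our single time dimension by arguing that observers could predict nothing if there were several. Craig and Weinstein challenged this by showing that the multi-time wave equation becomes well-posed under a natural constraint. We compute the quantity at issue: the smallest error attainable by an observer who has noisy data from a finite region. For linear field equations of any order, spin and signature, in regular stationary Gaussian states, we derive its exact large-scale limit, uniformly down to exponentially small noise. It follows that this error can vanish if and only if the group velocity is bounded with respect to some single time coordinate. A massive relativistic field therefore needs exactly one time dimension, and no Lorentz-invariant restriction on its modes changes this. We also prove a sharp bound on linear prediction that assumes isotropy in time but no field equation, and find how many decimal places a multi-time observer must measure to evade it.

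## I. INTRODUCTION

A theory in which every mathematical structure is physically real has a clear way to fail. It is in trouble if our world has a special feature that observers do not need. Having exactly one time dimension is such a feature, unless observers depend on it.

Tegmark [1,2] argued that they do. With $n\ge2$ space dimensions and $m\ge2$ time dimensions, the wave equation is ultrahyperbolic and its initial-value problem is ill-posed [3], so any measurement error produces infinite error bars. This was the main new ingredient in his comparison of the ensemble theory with observation. He offered it as a plausibility argument, excluded the case $(n,m)=(1,3)$ only tentatively, and left equations of higher order open.

### A. Three meanings of "predictable"

We can ask three different things of a field equation:

1. Exact data determine the solution.
2. The solution depends continuously on data given on a whole hypersurface.
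3. Noisy data from a bounded region give an accurate estimate of the field beyond it.

Craig and Weinstein [4] proved that the ultrahyperbolic equation has properties 1 and 2 once the exponentially growing modes are forbidden. This has been read as a refutation of Tegmark's argument [5,6]. The objection is serious, since a statistically homogeneous world contains only real wave vectors and so obeys their constraint automatically.

An observer, however, needs property 3, and neither argument decides it. An observer who knows the statistics of the field has finite error bars before measuring anything. The question is how far measurements can shrink them.

### B. What is new here?

Let $R$ be the size of the observed region and $\sigma$ the noise level. We prove three results, stated precisely below.

- **Result 1:** For linear laws, each Fourier mode is recovered with a signal-to-noise ratio proportional to the length that its ray through the target spends in the observed region. This gives the exact error as $R\to\infty$, for all noise levels that are not exponentially small in $R$.
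- **Result 2:** The error can be made to vanish if and only if there is a time coordinate with a finite speed limit. Hyperbolicity is neither necessary nor sufficient.
- **Result 3:** If $m\ge2$ and the state has no preferred time direction, linear prediction has an explicit error floor, whatever the interactions. Free fields attain it, even with exponentially small noise.

### C. How does this relate to earlier work?

That rays govern what can be observed of a wave is familiar from control theory [7,8], which gives worst-case estimates. In ocean-wave forecasting, "predictable zones" drawn from group velocities have been tested numerically and experimentally [9], and optimal Gaussian predictors are in use [10]. The low-noise limit of Result 1 is a general and rigorous form of that picture.

Our proof uses a limit formula of Agmon and Hörmander [11] and Gaussian wave packets in the spirit of Ralston [7]. We derive the versions that we need. The Bessel-function mechanism behind Result 3 goes back to John [12], and has been used to bound the extrapolation of radio fields [13]. To our knowledge, the exact error formulas and the classification that follows from them are new.

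### D. Plan of the paper

Section II defines the problem. Sections III, IV and V prove the three results. Section VI draws the consequences for the ensemble theory and discusses objections.

## II. THE PREDICTION PROBLEM

### A. Laws and states

Spacetime is $\mathbb R^d$ with $d=n+m$. We write points as $x=(\mathbf r,\mathbf t)$ and wave vectors as $\xi=(\mathbf k,\boldsymbol\omega)$. Dot products and lengths are Euclidean, so the signature enters only through the field equation.

Let $u$ be a real stationary random field of mean zero with finitely many components, possibly distribution-valued. For a test function $w$, put $\hat w(\xi)=\int w(x)e^{i\xi\cdot x}dx$. The variance of $\int w\cdot u\,dx$ is $\int\hat w^\dagger d\rho\,\hat w$, where $\rho$ is the spectral measure.

A linear field equation with constant coefficients confines $\rho$ to its real dispersion surface. We call the state *regular* if $d\rho=f\,dS$, where:

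- $dS$ is the surface measure of an embedded real-analytic submanifold $M\subset\mathbb R^d$ of dimension $p\ge1$ and codimension $q=d-p$. It need not be closed or connected.
- The matrix $f$ is continuous, positive semidefinite and nowhere zero, and $\int(1+|\xi|)^{-j}\,\mathrm{tr}f\,dS<\infty$ for some $j$.
- The range of $f$ is locally spanned by the independent columns of a real-analytic matrix $U(\xi)$.

The last condition is automatic for a scalar field. For a system of equations, it holds if the symbol has constant rank on $M$ and all allowed polarizations are excited.

The main example is the Klein–Gordon field, for which
$$M=\{\xi\ne0:\ |\boldsymbol\omega|^2-|\mathbf k|^2=\mu^2\}.\tag{1}$$
For $d\ge3$, its Lorentz-invariant state $f\propto1/|\xi|$ is regular.

### B. Observers

Linear observables of finite variance are represented by vectors $a$ in the Hilbert space $H$ with inner product
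$$\langle a,h\rangle=\int_M h^\dagger f a\,dS .$$
We fix one real observable as the *target*, for instance the field averaged near the origin. Its prior variance is $\|a\|^2$.

Let $K$ be a bounded open set. The observer measures $u$ throughout the dilated region $RK$, with independent Gaussian white noise of amplitude $\sigma$. The least mean-square error of a linear filter is
$$E(R,\sigma)=\inf_{w\in C_c^\infty(RK)}\Big[\|a-\hat w\|^2+\sigma^2\!\int|w|^2dx\Big].\tag{2}$$
We may allow complex $w$, since taking the real part never increases the error.

If $u$ is Gaussian, the conditional mean of the target is its orthogonal projection onto the span of the data. In that case $E$ is the least error of *any* method of inference.

### C. Rays

Let $N_\xi$ be the $q$-dimensional linear subspace normal to $M$ at $\xi$. For a hypersurface, this is the line through the target along which a wave packet of wave vector $\xi$ travels, so we call it the *ray*. Let $\ell(\xi)$ be the $q$-dimensional volume of $N_\xi\cap K$, and define the *blind set*
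$$M_0=\{\xi\in M:\ N_\xi\cap\overline K=\emptyset\}.$$
It is open in $M$, because $\overline K$ is compact.

We call $K$ *non-grazing* if, for almost every $\xi\notin M_0$, the ray meets $K$ and meets $\partial K$ in a set of zero $q$-volume. This is generic. For instance, it holds for all but countably many $\epsilon$-neighborhoods of a bounded convex set.

## III. HOW TO COMPUTE THE ERROR BARS

Define the matrix $\Lambda=(2\pi)^p\ell f$, and let
$$F(s)=\int_M a^\dagger f\,\Big[1+\frac{(2\pi)^p\,\ell\, f}{s}\Big]^{-1}a\;dS=\langle(1+\Lambda/s)^{-1}a,a\rangle .\tag{3}$$
By dominated convergence, $F$ is continuous and nondecreasing on $[0,\infty]$, with
$$F(0)=\int_{\ell=0}a^\dagger fa\,dS,\qquad F(\infty)=\|a\|^2 .$$

**Result 1.** *Let the state be regular and let $K$ be non-grazing. For every $\epsilon>0$ there are $\gamma>0$ and $R_0$ such that*
$$\big|E(R,\sigma)-F(\sigma^2/R^q)\big|<\epsilon\quad\text{whenever }R\ge R_0\text{ and }\sigma\ge e^{-\gamma R}.\tag{4}$$

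For $q=0$ and $0\in K$, this is the classical Wiener smoothing formula. For $q\ge1$, it says that the limiting error is the same number $F(0)$ whether the noise is fixed, falls as a power of $R$, or falls as $e^{-\sqrt R}$.

We prove it by constructing filters that achieve this error, and waves that no filter can detect well enough to do better.

### A. Faint waves give lower bounds

For bounded $h$ of compact support in $M$, define the wave
$$Wh(x)=\int_Me^{-i\xi\cdot x}fh\,dS .$$
Then $\langle\hat w,h\rangle=\int(Wh)^\dagger w\,dx$. Completing squares gives
$$\|a-\hat w\|^2\ge2\,\mathrm{Re}\langle a-\hat w,h\rangle-\|h\|^2,$$
$$\sigma^2\!\int|w|^2dx-2\,\mathrm{Re}\langle\hat w,h\rangle\ge-\sigma^{-2}\!\int_{RK}|Wh|^2dx .$$
Adding these, we obtain
$$E\ \ge\ 2\,\mathrm{Re}\langle a,h\rangle-\|h\|^2-\sigma^{-2}\!\int_{RK}|Wh|^2dx .\tag{5}$$

### B. The large-scale limit of a wave

Let $h\in C_c(M)$ and let $\phi\in C_c^\infty(\mathbb R^d)$ be real. Put
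$$w_R(x)=R^{-q}\phi(x/R)\,Wh(x),\qquad\Lambda_\phi(\xi)=(2\pi)^pf(\xi)\int_{N_\xi}\phi .$$
We claim that as $R\to\infty$,
$$\hat w_R\to\Lambda_\phi h\ \text{ in }H,\qquad R^{-q}\!\int\phi(x/R)|Wh|^2dx\to\langle\Lambda_\phi h,h\rangle .\tag{6}$$
The second limit is the Agmon–Hörmander formula [11]. It follows from the first by taking the inner product with $h$.

To prove the first, write
$$\hat w_R(\xi)=R^p\int_M\hat\phi\big(R(\xi-\eta)\big)f(\eta)h(\eta)\,dS(\eta).$$
Fix $\xi\in M$. Since $\hat\phi$ decays faster than any power, only a neighborhood of $\xi$ contributes in the limit. There $M$ is a graph over its tangent space $T_\xi$, with $\eta=\xi+\tau+O(|\tau|^2)$ and $|\eta-\xi|\ge|\tau|$. Rescaling $\tau$ by $R$ and using dominated convergence gives the limit $f(\xi)h(\xi)\int_{T_\xi}\hat\phi$. By Fourier inversion, $\int_{T_\xi}\hat\phi=(2\pi)^p\int_{N_\xi}\phi$.

This proves pointwise convergence. The compact set $\mathrm{supp}\,h$ has surface measure at most $Cr^p$ in any ball of radius $r$. Summing over dyadic shells around $\xi$ therefore bounds $|\hat w_R(\xi)|$ uniformly for $R\ge1$. Together with the decay of $\hat\phi$, this gives $|\hat w_R(\xi)|\le C_j(1+|\xi|)^{-j}$ for every $j$. Dominated convergence now yields convergence in $H$.

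### C. Large noise

Fix $s>0$, set $\sigma^2=sR^q$, and let $h_*=(1+\Lambda/s)^{-1}a$. Since $f$ and $\Lambda$ are locally bounded, $h_*$ can be approximated by functions $h\in C_c(M)$ in the norm $\|(1+\Lambda)\,\cdot\,\|$.

For the upper bound, take $\phi\in C_c^\infty(K)$ with $0\le\phi\le1$, and use the filter $w=w_R/s$ in equation (2). Since $\phi^2\le\phi$, equation (6) gives
$$\limsup E\le\|a-\Lambda_\phi h/s\|^2+\langle\Lambda_\phi h,h\rangle/s .$$
Let $\phi$ increase to the indicator of $K$, and then let $h\to h_*$. Because $a-\Lambda h_*/s=h_*$, we find
$$\limsup_{R\to\infty}E\big(R,\sqrt{sR^q}\big)\le\|h_*\|^2+\langle\Lambda h_*,h_*\rangle/s=F(s).\tag{7}$$

For the lower bound, take $0\le\phi\le1$ with $\phi=1$ on $\overline K$. Equations (5) and (6) give
$$\liminf E\ge2\,\mathrm{Re}\langle a,h\rangle-\|h\|^2-\langle\Lambda_\phi h,h\rangle/s .$$
Let $\phi$ decrease to the indicator of $\overline K$. Since $K$ is non-grazing, $\Lambda_\phi\to\Lambda$ almost everywhere. As $h\to h_*$, the right side tends to $F(s)$. Hence
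$$\lim_{R\to\infty}E\big(R,\sqrt{sR^q}\big)=F(s).\tag{8}$$

### D. Exponentially small noise

A precise observer might hope to detect the blind modes through their tails. We now show that this fails: for every $\epsilon>0$ there is a $\gamma>0$ such that
$$\liminf_{R\to\infty}E(R,e^{-\gamma R})\ge\int_{M_0}a^\dagger fa\,dS-\epsilon .\tag{9}$$

The key claim is that every $h\in C_c(M_0)$ is the limit in $H$ of bounded, compactly supported functions $h_R$ satisfying
$$\sup_{RK}|Wh_R|\le CR^{p/2}e^{-cR}\quad\text{for some }c>0.\tag{10}$$

By a partition of unity, we may assume that $h$ is supported in the interior of $\xi(Q)$, where $z\mapsto\xi(z)$ is an analytic chart of $M_0$ and $Q\subset\mathbb R^p$ is a closed cube. We may also assume that $\xi(z)$ and $U$ extend holomorphically near $Q$.

Write $fh\,dS=U\chi\,dz$ with $\chi$ continuous, and smooth $\chi$ with a Gaussian:
$$\chi_R(z)=\Big(\frac R{2\pi}\Big)^{p/2}\int e^{-R(z-z_0)^2/2}\chi(z_0)\,dz_0 .$$
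Define $h_R$ in the range of $f$ by $fh_R\,dS=U\chi_R\,dz$ on $\xi(Q)$, and set $h_R=0$ elsewhere. Since $\chi_R\to\chi$ uniformly and $f$ has constant rank on $\xi(Q)$, we have $h_R\to h$ in $H$.

To prove (10), it suffices to show that
$$\int_Qe^{R\Phi(z)}U\,dz=O(e^{-cR}),\qquad\Phi(z)=-\tfrac12(z-z_0)^2-i\,x\cdot\xi(z),$$
uniformly for $x\in\overline K$ and $z_0\in\mathrm{supp}\,\chi$.

Since $x\notin N_{\xi(z)}$, the gradient of $x\cdot\xi(z)$ does not vanish. By compactness there are constants $\delta,c_1>0$, independent of $x$ and $z_0$, with the following property. The cube $|z-z_0|_\infty\le\delta$ lies in $Q$, and on it $\pm\partial_j(x\cdot\xi)\ge c_1$ for some index $j$ and some sign.

Outside this cube, $\mathrm{Re}\,\Phi\le-\delta^2/2$. Inside it, displace $z_j$ to $z_j\mp iy$. Taylor's theorem gives, with $z$ denoting the real part,
$$\mathrm{Re}\,\Phi\le-\tfrac12|z-z_0|^2-c_1y+Cy^2\le-\tfrac12|z-z_0|^2-\tfrac12c_1y$$
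for $0\le y\le y_0$, where $y_0>0$ is a uniform constant.

By Cauchy's theorem, we may replace the $z_j$-segment by the other three sides of a rectangle of height $y_0$. On the two vertical sides $\mathrm{Re}\,\Phi\le-\delta^2/2$, and on the horizontal side $\mathrm{Re}\,\Phi\le-c_1y_0/2$. This proves (10).

Now insert $h_R$ in equation (5), with $\sigma=e^{-\gamma R}$ and $\gamma<c$. The last term is $O(R^{d+p}e^{2(\gamma-c)R})$, so
$$\liminf E\ge\|a\|^2-\|a-h\|^2 .$$
Choosing $h$ close to the restriction of $a$ to $M_0$ proves (9).

### E. Putting the pieces together

Choose $0<s_1<\dots<s_J$ so that $F$ varies by less than $\epsilon$ on each of the intervals $[0,s_1],\dots,[s_J,\infty]$. The error $E$ is nondecreasing in $\sigma$ and is at most $F(\infty)$. Applying (8) at these finitely many points shows that $|E-F|<2\epsilon$ for large $R$ whenever $\sigma^2/R^q\ge s_1$.

For a non-grazing $K$, the integral in (9) equals $F(0)$. In the remaining range $e^{-\gamma R}\le\sigma\le\sqrt{s_1R^q}$, the error thus lies between $F(0)-2\epsilon$ and $F(s_1)+\epsilon$ for large $R$. Since $\epsilon$ was arbitrary, Result 1 follows. ∎

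The bounds (7) and (9) did not use the non-grazing condition, so they hold for every bounded open $K$.

## IV. WHICH LAWS ARE PREDICTIVE?

### A. The speed-limit criterion

To predict rather than interpolate, the observer must be on one side of the target. We call a regular state *predictive along the unit vector $e$* if $E(R,\sigma_R)\to0$ for every target, for some choice of

- a bounded open $K$ whose closure lies in the half-space $e\cdot x<0$, and
- noise levels $\sigma_R\ge e^{-o(R)}$.

We call it *predictive* if this holds for some $e$.

**Result 2.** *A regular state is predictive along $e$ if and only if there is a $c>0$ such that*
$$\text{every ray }N_\xi\text{ contains a unit vector }v\text{ with }e\cdot v\ge c.\tag{11}$$
*When this holds, any fixed noise level suffices.*

Suppose first that (11) holds, which forces $q\ge1$. Every ray then meets
$$K=\{x:\ -2<e\cdot x<-1,\ |x|<2/c\},$$
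so $F(0)=0$. For fixed $\sigma$ and any $s>0$, we eventually have $\sigma^2\le sR^q$. Equation (7) gives $\limsup E\le F(s)$, and we let $s\to0$.

Conversely, suppose that the state is predictive with region $K$. Apply (9) to the Gaussian averages of the field components and sum over the components. This gives
$$\int_{M_0}e^{-|\xi|^2}\,\mathrm{tr}f\,dS=0 .$$
Since $M_0$ is open and $\mathrm{tr}f>0$, the set $M_0$ is empty. Every ray therefore contains a point $x\in\overline K$. Taking $v=-x/|x|$ gives (11) with $c=\min_{\overline K}|e\cdot x|/|x|>0$. ∎

Condition (11) says that the projection of $e$ on each tangent space of $M$ has length at most $\sqrt{1-c^2}$. If we call $\omega=e\cdot\xi$ the frequency and the remaining components the wave number $k$, this reads
$$|d\omega|\le\frac{\sqrt{1-c^2}}{c}\,|dk|\quad\text{along }M .$$
In other words, *predictability is equivalent to having one time coordinate and a bounded group velocity*. The criterion depends only on $M$, whatever the order of the equation or the spin of the field.

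### B. Relativistic laws

Let $d\ge3$, and let $M$ be any nonempty hypersurface that avoids the origin and is invariant under the connected Lorentz group of signature $(n,m)$. The group orbits are open subsets of the level sets of $|\boldsymbol\omega|^2-|\mathbf k|^2$. Hence $N_\xi$ is spanned by $(-\mathbf k,\boldsymbol\omega)$.

Write $e=(e_r,e_t)$. Up to exchanging the names of space and time, the following cases are exhaustive.

- **$m=1$, with $|\omega|\ge|\mathbf k|$ on $M$.** The time axis satisfies (11) with $c=1/\sqrt2$. The law is predictive.
- **$n,m\ge2$.** Given any $e$, we can rotate a point of $M$ until $\mathbf k\perp e_r$ and $\boldsymbol\omega\perp e_t$. Its ray is then orthogonal to $e$. The law is not predictive.
- **$m\ge2$, with $|\boldsymbol\omega|>|\mathbf k|$ somewhere on $M$.** We can boost that point to $\mathbf k=0$ and rotate until $\boldsymbol\omega\perp e_t$. The law is again not predictive.

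Thus *such a law is predictive exactly when its signature is Lorentzian and it has no tachyonic modes*.

In particular, the field (1) with $\mu>0$ is predictive for $m=1$ and for no larger $m$. For $m=0$ it has no stationary fluctuations at all. The case $(n,m)=(1,3)$, for which Tegmark needed a separate and tentative stability argument, fails the predictability test itself. It does so even with all unstable modes removed.

### C. Hyperbolicity is not the criterion

The massive $(1,3)$ equation is hyperbolic in its single space direction, but it is not predictive.

Conversely, consider $\partial_t^4u=\nabla^4u+\mu^4u$ with $\mu>0$. Its principal symbol contains the elliptic factor $\omega^2+|\mathbf k|^2$, so it is not hyperbolic in any direction. Yet on its real dispersion surface the group speed is $|\mathbf k|^3/|\omega|^3\le1$, so it is predictive.

### D. What the Craig–Weinstein constraint lacks

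For the massless equation, write $\boldsymbol\omega=(\omega_1,\boldsymbol\omega')$. The constraint of [4] is $|\mathbf k|^2-|\boldsymbol\omega'|^2\ge0$. By Result 2, a regular state on an open part of the cone is predictive along $t_1$ if and only if its modes obey the stronger constraint
$$|\mathbf k|^2-|\boldsymbol\omega'|^2\ge c^2|\xi|^2\quad\text{for some }c>0.\tag{12}$$

The weaker constraint admits waves that travel almost parallel to the initial hypersurface. They cross it arbitrarily far away, so they appear in the global data while escaping any bounded observer. By Section IV B, when $n,m\ge2$ no Lorentz-invariant restriction of the modes can remove this problem.

### E. An example

Take a massless scalar field, with state and target isotropic in $\boldsymbol\omega$. Let $K$ be the unit ball centered at distance $\alpha$ from the target along a time axis, where $1<\alpha<\sqrt2$.

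If $\theta$ is the angle between $\boldsymbol\omega$ and this axis, the ray passes the center at distance $\alpha\sqrt{1-\frac12\cos^2\theta}$. It misses the ball when $|\cos\theta|<y\equiv\sqrt{2(1-\alpha^{-2})}$. At any fixed noise level, Result 1 gives
$$\lim_{R\to\infty}\frac E{\|a\|^2}=\begin{cases}0,&m=1,\\ \frac2\pi\arcsin y,&m=2,\\ y,&m=3.\end{cases}$$
For a target only a tenth of a radius outside the ball, these fractions are $0$, about $40\%$ and about $59\%$.

## V. CAN INTERACTIONS OR BETTER INSTRUMENTS HELP?

We now drop the field equation. Let $n\ge1$ and $m\ge2$, and let $u$ be any mean-square continuous stationary scalar field of mean zero such that

- $\rho$ is invariant under rotations of $\boldsymbol\omega$, and
- the marginal of $\rho$ in $\mathbf k$ has a density $P(\mathbf k)$.

The second condition holds, for example, if equal-time correlations are integrable.

We also strengthen the observer, who now sees *all of space* for $|\mathbf t|<R$, with noise $\sigma=e^{-\gamma R}$ for some $\gamma>0$. The target is $u(0,\mathbf T)$, where $|\mathbf T|=\alpha R$ and $\alpha>1$. As before, $E$ is the least error of a smooth, compactly supported linear filter.

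Define
$$I(\lambda)=\lambda\,\mathrm{arccosh}\,\lambda-\sqrt{\lambda^2-1}\quad(\lambda\ge1),\qquad I(\lambda)=0\quad(\lambda\le1),$$
and let $I^{-1}$ be its inverse on $[1,\infty)$. Let $G_m(y)$ be the probability that $\sin\theta>y$, where $\theta$ is the angle between a fixed axis and a uniformly random direction in $\mathbb R^m$. For $y\le1$, we have $G_2(y)=\frac2\pi\arccos y$ and $G_3(y)=\sqrt{1-y^2}$.

**Result 3.** *For every such field,*
$$\liminf_{R\to\infty}E\ \ge\ \int_{\boldsymbol\omega\ne0}G_m\!\left(\frac{I^{-1}(\gamma/|\boldsymbol\omega|)}{\alpha}\right)d\rho .\tag{13}$$
*If $|\boldsymbol\omega|$ is $\rho$-almost everywhere a positive function of $\mathbf k$, as for the Klein–Gordon field, then the limit exists and equality holds.*

### A. Reduction to a single frequency

For $\Omega>0$, let $g(\hat\omega)=e^{i\Omega\hat\omega\cdot\mathbf T}$ on the unit sphere $S^{m-1}$ with its normalized measure. For a square-integrable function $b$ on the ball $|\mathbf t|<R$, put $Ab(\hat\omega)=\int b(\mathbf t)e^{i\Omega\hat\omega\cdot\mathbf t}d\mathbf t$. Define
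$$Z(\Omega,\varepsilon)=\min_b\big[\|g-Ab\|^2+\varepsilon^2\|b\|^2\big]=\big\langle(1+AA^*/\varepsilon^2)^{-1}g,g\big\rangle\le1 .$$

Disintegrate $d\rho=P(\mathbf k)\,d\mathbf k\,d\rho_{\mathbf k}(\boldsymbol\omega)$. Almost every $\rho_{\mathbf k}$ is a rotation-invariant probability measure, and hence a mixture of uniform measures on spheres.

Let $b_{\mathbf k}(\mathbf t)$ be the spatial Fourier transform of a filter $w$. By Plancherel's theorem, its noise cost is $\sigma^2(2\pi)^{-n}\int\|b_{\mathbf k}\|^2d\mathbf k$. Minimizing on each sphere separately gives
$$E\ge\int_{\boldsymbol\omega\ne0}Z(|\boldsymbol\omega|,\varepsilon_{\mathbf k})\,d\rho,\qquad\varepsilon_{\mathbf k}^2=\frac{\sigma^2}{(2\pi)^nP(\mathbf k)} .\tag{14}$$

If there is just one sphere for each $\mathbf k$, this is an equality. To see this, use the minimizer $b_{\mathbf k}=A^*(AA^*+\varepsilon_{\mathbf k}^2)^{-1}g$ where $0<P\le j$, and zero elsewhere. The extra cost is at most $\int_{P>j}P\,d\mathbf k$, which vanishes as $j\to\infty$.

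This choice can be approximated by admissible filters. Since $\varepsilon_{\mathbf k}^2\|b_{\mathbf k}\|^2\le1$, the squared norm $\int(1+P)\|b_{\mathbf k}\|^2d\mathbf k$ is finite. At fixed $R$ the cost is continuous in this norm. Transforms of smooth compactly supported filters are dense in it, because $(1+P)\,d\mathbf k$ is a tempered measure.

By dominated convergence, it remains to prove that for fixed $\Omega>0$ and $\varepsilon=\mathrm{const}\cdot e^{-\gamma R}$,
$$Z\to G_m\big(I^{-1}(\gamma/\Omega)/\alpha\big).\tag{15}$$

### B. Angular momentum in time

The operator $AA^*$ commutes with rotations. By the spherical-harmonic expansion of a plane wave, its eigenvalue on harmonics of degree $l$ is
$$\kappa_l=C_m\Omega^{2-m}\int_0^RJ_\nu(\Omega t)^2\,t\,dt,\qquad\nu=l+\tfrac m2-1,$$
with $C_m>0$. Let $\beta_l$ be the squared norm of the degree-$l$ part of $g$. Then $\sum_l\beta_l=1$ and
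$$Z=\sum_l\beta_l\,\frac{\varepsilon^2}{\varepsilon^2+\kappa_l}.\tag{16}$$

We first find the distribution of $l$. The spherical Laplacian $-\Delta_S$ has eigenvalues $l(l+m-2)$. Since $g=e^{i\Omega\alpha R\cos\theta}$ and $|\nabla\cos\theta|^2=\sin^2\theta$, repeated differentiation gives
$$(-\Delta_S)^jg=\big[(\Omega\alpha R\sin\theta)^{2j}+O(R^{2j-1})\big]g .$$
Under the weights $\beta_l$, all moments of $l(l+m-2)/(\Omega R)^2$ therefore converge to those of the bounded variable $\alpha^2\sin^2\theta$. It follows that $l/\Omega R$ converges in distribution to $\alpha\sin\theta$.

We next show that
$$l/\Omega R\to\lambda>0\quad\text{implies}\quad R^{-1}\ln\kappa_l\to-2\Omega I(\lambda).\tag{17}$$
Let $\psi(y)=\mathrm{arccosh}(1/y)-\sqrt{1-y^2}$. This function decreases on $(0,1]$, and $\lambda\psi(1/\lambda)=I(\lambda)$ for $\lambda\ge1$. We use the following standard facts, valid for $\nu>0$ [14]:

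- $|J_\nu|\le1$ on the positive axis, and $|J_\nu(\nu y)|\le e^{-\nu\psi(y)}$ for $0<y\le1$.
- $J_\nu$ is positive and increasing on $(0,\nu]$.
- $\nu^{-1}\ln J_\nu(\nu y)\to-\psi(y)$ as $\nu\to\infty$, for fixed $0<y<1$.

The first fact gives the upper bound in (17). For the lower bound, fix $0<y<y'<\min(1,1/\lambda)$ and keep only the range $\nu y\le\Omega t\le\nu y'$ in the integral for $\kappa_l$. The other two facts give $\liminf R^{-1}\ln\kappa_l\ge-2\Omega\lambda\psi(y)$. Letting $y$ increase to $\min(1,1/\lambda)$ proves (17).

Along any sequence with $l/\Omega R\to\lambda>0$, the fraction in (16) thus tends to 1 if $I(\lambda)>\gamma/\Omega$, and to 0 if $I(\lambda)<\gamma/\Omega$. The fraction is bounded, and the limit law of $\alpha\sin\theta$ has no atoms when $m\ge2$. We may therefore pass to the limit in (16), which gives (15) and proves Result 3. ∎

For $m=1$ the sphere consists of two points, and both eigenvalues of $AA^*$ grow like $R$. Then $Z\to0$ at fixed noise, however distant the target. With a second time, a wave can carry angular momentum in the time plane and pass around the whole observed epoch.

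### C. The price of a prediction

Letting $\gamma\to0$ in (13) shows that subexponential precision leaves at least a fraction $G_m(1/\alpha)$ of the time-dependent variance unexplained. With two times and $\alpha=2$, this fraction is $2/3$.

For a free field whose highest frequency is $\Omega$, the limiting error vanishes if and only if $\gamma\ge\Omega I(\alpha)$. With $T=|\mathbf T|$, this reads
$$\ln\frac1\sigma\ \ge\ \Omega\Big[T\,\mathrm{arccosh}\frac TR-\sqrt{T^2-R^2}\Big].\tag{18}$$
This is the sharp replacement for the infinite accuracy demanded in [1]. For visible light ($\Omega\approx3\times10^{15}\,\mathrm s^{-1}$), with $R=1$ s and $T=1.1$ s, it amounts to about $4\times10^{13}$ decimal places. If the frequencies are unbounded, no value of $\gamma$ suffices.

## VI. CONCLUSIONS

### A. What has been shown?

For the states considered here, we have found the following.

- **One time, no tachyons:** relativistic free fields become perfectly predictable on large scales, using instruments of fixed precision.
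- **Several times and several space dimensions:** a Lorentz-invariant set of modes leaves a positive error for every bounded observer with subexponential precision. This holds although the Craig–Weinstein constraint is satisfied.
- **Tachyonic worlds:** the same failure occurs, although the equation is hyperbolic.
- **Other linear laws:** the speed-limit criterion (11) decides the question, and equation (3) gives the error.

The selection of one time dimension in [1] therefore survives the well-posedness objection. It now rests on a necessary and sufficient condition, which also covers the tachyonic and higher-order cases.

### B. Objections and limitations

#### 1. The cleverness objection

Could a nonlinear method of inference do better? For Gaussian states it cannot. The lower bounds also survive the addition of any independent field, since revealing that field to the observer can only help.

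For general non-Gaussian states, including interacting ones, our bounds apply only to linear filters. Some such restriction is needed. A single plane wave with random phase and wave vector can have any prescribed finite spectrum, yet it is fixed by a few parameters.

#### 2. The broken-symmetry objection

Could a multi-time world contain predictive states? It can, and equation (12) identifies them in the massless case. Result 2 shows that every predictive regular state has a time coordinate with a speed limit. Predictability thus selects one *effective* time, which the state may supply if the metric does not. The ensemble theory cannot discard such worlds on grounds of predictability alone.

#### 3. The sufficiency objection

Could observers live with a 40% error floor? Our results do not answer this. They show that partial prediction is possible with several times, contrary to the strongest reading of [1], and they compute how much. That observers need nearly complete prediction remains an assumption. We have also worked with classical fields in flat spacetime, and have added nothing to the separate arguments for $n=3$.

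### C. Outlook

In curved spacetime we expect the length $\ell$ in equation (3) to become a weighted length along a geodesic, but we have not proved this. A harder problem is to extend Result 3 to nonlinear inference under a suitable mixing condition. That would give the same test for general interacting worlds.

## References

[1] M. Tegmark, Ann. Phys. **270**, 1 (1998); arXiv:gr-qc/9704009.

[2] M. Tegmark, Class. Quantum Grav. **14**, L69 (1997).

[3] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II (Interscience, New York, 1962).

[4] W. Craig and S. Weinstein, Proc. R. Soc. A **465**, 3023 (2009); arXiv:0812.0210.

[5] S. Weinstein, "Multiple time dimensions," arXiv:0812.3869 (2008).

[6] L. Berger, "Analysis and optimization-based solution of the ultra-hyperbolic wave equation under intrinsic constraints," arXiv:2612.14130 (2026).

[7] J. Ralston, Commun. Pure Appl. Math. **22**, 807 (1969).

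[8] C. Bardos, G. Lebeau and J. Rauch, SIAM J. Control Optim. **30**, 1024 (1992).

[9] P. Naaijen, K. Trulsen and E. Blondel-Couprie, Int. Shipbuild. Prog. **61**, 203 (2014).

[10] A. Mérigaud and J. V. Ringwood, "Incorporating ocean wave spectrum information in short-term free-surface elevation forecasting," IEEE J. Ocean. Eng. (2018).

[11] S. Agmon and L. Hörmander, J. Analyse Math. **30**, 1 (1976); L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 7.1.

[12] F. John, Commun. Pure Appl. Math. **13**, 551 (1960).

[13] P. D. Teal and R. A. Kennedy, "Bounds on extrapolation of field knowledge for long-range prediction of mobile signals," IEEE Trans. Wireless Commun. **3**, 672 (2004).

[14] F. W. J. Olver *et al.* (eds.), *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Secs. 10.14, 10.19 and 10.21.
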